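\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{lemma*}{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\CP{\mathbb{CP}}
\def\RP{\mathbb{RP}}

\title[Volume-preserving flows without periodic orbits]{Volume-preserving flows and Beltrami fields without periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using plugs that perform surgeries, we prove that every non-vanishing vector field on a closed manifold of dimension at least four is homotopic to a smooth volume-preserving one without periodic orbits. Thus Wilson's theorem holds in the incompressible setting with no restriction on the manifold, and the volume-preserving Seifert conjecture fails in every homotopy class. The flows have zero topological entropy. We also show that in odd dimensions greater than three every non-vanishing vector field is a Beltrami field for some metric. Together, these results give aperiodic volume-preserving Beltrami fields in every homotopy class of every closed oriented manifold of such a dimension.
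\end{abstract}

\maketitle

\section{Introduction}

The velocity of an incompressible fluid is a volume-preserving vector field, and a basic question about it is whether the topology of the domain forces some streamline to close up. Without incompressibility the answer is classical. Wilson \cite{Wi} proved that on a closed manifold of dimension at least four every non-vanishing vector field is homotopic to one without periodic orbits, and K.~Kuperberg \cite{KK} proved the same in dimension three. Both proofs insert plugs which trap open sets of orbits, and insert so many of them that every orbit is trapped.

Poincar\'e recurrence rules out this strategy when a volume is preserved. Asimov \cite{As2} showed that every non-vanishing field in dimension at least three is homotopic to a volume-preserving one, but with no control on the orbits. G.~Kuperberg \cite{GKu} constructed on every closed three-manifold a smooth non-vanishing volume-preserving field with finitely many periodic orbits, and a $C^1$ one with none. In higher dimensions there is a smooth volume-preserving Wilson plug without periodic orbits, which gives aperiodic flows on the spheres $S^{2n+1}$, $n\geq 2$ (see \cite{Gi} and \cite[Section 4]{Ca}). However, it only traps a set of measure zero. To use it, one must already have a flow whose periodic orbits are confined to a small closed set. To our knowledge, no such flow was known on an arbitrary manifold of dimension greater than three.

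The same difficulty appears in the study of high dimensional Beltrami fields, proposed by Ginzburg and Khesin \cite{GK}. Cardona \cite{Ca} constructed a Beltrami field without periodic orbits on every closed manifold of odd dimension greater than three. His fields are built from gradients of round Morse functions, and he notes that his volume-preserving plug does not suffice to obtain incompressible examples.

Our main result settles the volume-preserving problem in all dimensions greater than three. By a volume we mean a smooth positive density, so orientability is not needed.

\begin{theorem}\label{main}
Let $M$ be a closed connected manifold of dimension at least four, and let $\mu$ be a volume on $M$. Every non-vanishing vector field on $M$ is homotopic, through non-vanishing fields, to a $C^\infty$ vector field which preserves $\mu$, has no periodic orbits and has zero topological entropy.
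\end{theorem}

By the Poincar\'e--Hopf theorem, the only obstruction is therefore the Euler characteristic.

\begin{corollary}
A closed connected manifold $M$ of dimension at least four carries a smooth volume-preserving flow with neither fixed points nor periodic orbits if and only if $\chi(M)=0$.
\end{corollary}

This applies to all odd dimensional manifolds of dimension at least five, including the hyperbolic ones, and to manifolds with $\chi(M)=0$ and non-zero signature.

On an oriented Riemannian manifold of dimension $2n+1$ with volume form $\mu$, the curl of $X$ is the field $Z$ given by $\iota_Z\mu=(d\alpha)^n$, where $\alpha=g(X,\cdot)$. Following \cite{Ca}, the field $X$ is called Beltrami if $Z=fX$ for some function $f$, possibly zero. In dimension three, being Beltrami for some metric is equivalent to being geodesible, which is a strong restriction. We show that in higher dimensions it is no restriction at all.

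\begin{theorem}\label{allbel}
Let $M$ be a closed manifold of dimension $2n+1>3$ with a volume form $\mu$. Every non-vanishing vector field on $M$ has vanishing curl, and hence is Beltrami, for some metric whose Riemannian volume is $\mu$.
\end{theorem}

The two theorems give the volume-preserving version of \cite[Theorem 1.3]{Ca}, with control of the homotopy class.

\begin{theorem}\label{belaper}
On a closed oriented manifold of dimension $2n+1>3$, every homotopy class of non-vanishing vector fields contains a field without periodic orbits which, for some metric, is Beltrami and preserves the Riemannian volume.
\end{theorem}

These results do not produce solutions of the Euler equations. Our flows are made with plugs, and a flow containing a plug is not a steady Euler flow for any metric \cite{PRT}. In particular we prove nothing about the Weinstein-type question for stable Eulerisable structures raised in \cite{Ca}.

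To prove Theorem \ref{main} we do not perturb a flow on $M$. We first construct an aperiodic flow on a manifold bordant to $M$, starting from a torus action, and then carry it to $M$ by surgeries. The key point is that every round surgery of codimension at least two is realized by a volume-preserving plug which creates just two periodic orbits. Changing the topology by means of a plug is an idea of G.~Kuperberg \cite{GKu}, whose twisted plug performs Dehn surgeries on three-manifolds. The mirror symmetry used in all our plugs is Wilson's, round handles are due to Asimov \cite{As1}, and the reduction to generators of a bordism ring is modelled on the work of Gromov and Lawson on scalar curvature \cite{GL}.

\paragraph{\textbf{Plan of the paper.}}
Section \ref{sec:plugs} fixes the terminology on plugs and shows how to remove a thin set of periodic orbits. In Section \ref{sec:surg} we realize round surgeries by plugs. In Section \ref{sec:bord} we construct models in each bordism class and deduce the existence of aperiodic flows. In Section \ref{sec:homot} we adjust the homotopy class and finish the proof of Theorem \ref{main}. Section \ref{sec:bel} deals with Beltrami fields.

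\section{Volume-preserving plugs}\label{sec:plugs}

All objects are of class $C^\infty$, and $d\geq 4$ is the dimension of the manifolds carrying the flows. If a non-vanishing field $X$ preserves a volume $\mu$ and $f>0$, then $fX$ preserves $\mu/f$. So preserving some volume is a property of the oriented foliation by orbits. It says that the transversals carry positive densities invariant under holonomy, which we call the \emph{flux}. After a time change, any prescribed volume is preserved. By Abramov's formula, having zero entropy is also unaffected by time changes.

\begin{defi}
A vector field $X$ on a closed manifold is \textbf{admissible} if it is non-vanishing, preserves some volume and has zero topological entropy. It is \textbf{aperiodic} if it has no periodic orbits. It has \textbf{few periodic orbits} if there are finitely many submanifolds $F_i$ of positive codimension to which $X$ is tangent, and compact sets $\Lambda_i\subset F_i$, such that every periodic orbit meets some $\Lambda_i$.
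\end{defi}

\subsection{Inserting a plug}

We allow plugs that are not products, and we do not require them to be aperiodic.

\begin{defi}
Let $\Sigma$ be a compact $(d-1)$-manifold, possibly with corners, with a density $\nu$. A \textbf{plug} over $(\Sigma,\nu)$ is a compact $d$-manifold with corners $P$, with a non-vanishing volume-preserving field $V$, such that:
\begin{enumerate}
\item a neighborhood of $\partial P$ is identified with a neighborhood of the boundary of $\Sigma\times[-1,1]$, on which $V$ points along the second factor and has flux $\nu$;
\item an orbit which enters at $(p,-1)$ and leaves $P$ does so at $(p,1)$;
\item every invariant probability measure carried by the orbits which stay in $P$ for all time has zero entropy.
\end{enumerate}
\end{defi}

Suppose that $\Sigma$ is embedded as a transversal of a volume-preserving field $X$, with flux a constant multiple of $\nu$. We may cut out a thin flow box $\Sigma\times[-1,1]$ and glue in $P$. The foliations and the fluxes match, so we get a volume-preserving field $X'$ on a new closed manifold.

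\begin{lemma}\label{insert}
If $X$ is admissible, so is $X'$. A periodic orbit of $X'$ either lies in $P$, or comes from a periodic orbit of $X$ by replacing its passages through the flow box with passages through $P$.
\end{lemma}

\begin{proof}
The second statement follows from (2). For the first, by the variational principle it suffices to show that each ergodic measure $m$ of $X'$ has zero entropy. By (3) we may assume that $m$ is not carried by $P$. Then almost every orbit leaves $P$ each time it enters, and there is a small transversal disc outside $P$ on which $m$ induces a finite non-zero measure $m_0$. By (2), the first return maps of $X$ and $X'$ to this disc agree $m_0$-almost everywhere. The return time of $X$ is at most a constant times that of $X'$, so $m_0$ also suspends to a finite invariant measure of $X$. By Abramov's formula the return map has zero entropy, and hence so does $m$.
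\end{proof}

The condition on the flux will always be arranged with the following lemma.

\begin{lemma}\label{flux}
Let $E$ be a Euclidean vector bundle of rank $l\geq1$ over a compact manifold, and let $\nu_0$ be the product of a density on the base and Lebesgue measure on the fibers. Any positive density $\rho\nu_0$ is, near the zero section, the pull-back of $\nu_0$ by a map $(p,y)\mapsto(p,\lambda(p,y)y)$ with $\lambda>0$.
\end{lemma}

\begin{proof}
Take $\lambda(p,y)^l=l\int_0^1\rho(p,\tau y)\tau^{l-1}d\tau$ and compute in polar coordinates on the fibers.
\end{proof}

\subsection{Removing periodic orbits}

We write $\phi^\tau$ for the flow of a non-vanishing field. The next lemma is standard.

\begin{lemma}\label{discs}
Let $D_1,\dots,D_N$ be open transversal discs, each identified with $\R^{d-1}$, and let $C_j\subset D_j$ be compact. There are finitely many pairwise disjoint closed transversal discs with the following properties. Each is the image under some $\phi^\tau$ of a round disc in some $D_j$ centered at a point of $C_j$. Every orbit which meets $\bigcup C_j$ meets one of the concentric discs of half the radius.
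\end{lemma}

\begin{proof}
Suppose that discs have been chosen for $C_1,\dots,C_{j-1}$. For $y\in C_j$, the point $\phi^\tau(y)$ avoids them for all but finitely many small $\tau$. For such a $\tau$, so does the image of a small round disc centered at $y$. Cover $C_j$ by finitely many of the corresponding discs of half the radius, and perturb the times $\tau$ to make them distinct. The new discs then lie in different levels of a flow box.
\end{proof}

We now recall the volume-preserving Wilson plug, in a form which traps a piece of a hypersurface. Let $\Sigma=\T^2\times D^{d-4}\times[-1,1]$ with coordinates $(\theta,w,r)$ and the product density, and let $z\in[-1,1]$. Put $a=a_1(w)a_2(r)a_3(z)$, where the $a_i$ take values in $[0,1]$ and vanish near the boundary, and
\begin{itemize}
\item $a_1=1$ for $|w|\leq\frac12$;
\item $a_2=1$ only at $r=0$, and $ra_2'(r)\leq0$;
\item $a_3$ is even, and $a_3=1$ exactly at $z=\pm\frac12$.
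\end{itemize}
The field
\begin{equation}\label{wilson}
V=(1-a-r\partial_ra)\,\partial_z+r(\partial_za)\,\partial_r+za\,(\partial_{\theta_1}+\sqrt2\,\partial_{\theta_2})
\end{equation}
is divergence free, and the reflection $z\mapsto-z$ takes it to $-V$. This symmetry gives condition (2). The $\partial_z$ component is non-negative and vanishes only on $\{a=1\}$, which is a union of tori carrying an irrational linear flow. So $V$ is a plug without periodic orbits, and the linear homotopy from $V$ to $\partial_z$ has no zeros. The orbits entering through
$$\Sigma_0=\T^2\times\{|w|\leq\tfrac12\}\times\{0\}$$
never leave.

\begin{prop}\label{kill}
An admissible field with few periodic orbits is homotopic, through non-vanishing fields, to an admissible aperiodic field.
\end{prop}

\begin{proof}
Through each $x\in\Lambda_i$ choose a small transversal disc $D$, with coordinates in which $F_i\cap D$ lies in a hyperplane near $x$. Every orbit through a point of $F_i$ close to $x$ meets this hyperplane close to $x$. By compactness and Lemma \ref{discs}, there are disjoint closed transversal discs $\Delta_j$, and closed $(d-2)$-discs $E_j$ in their interiors, such that every periodic orbit meets some $E_j$.

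The manifold $\Sigma$ embeds in the interior of $\Delta_j$. By the disc theorem, we can choose the embedding so that $\Sigma_0$ contains $E_j$. By Lemma \ref{flux}, after changing and rescaling the coordinate $r$, the flux is a multiple of the product density. Insert the plug \eqref{wilson} in disjoint flow boxes over these copies of $\Sigma$. By Lemma \ref{insert}, a periodic orbit of the new field would come from a periodic orbit of the old one. Such an orbit meets some $E_j$, where it is now trapped.
\end{proof}

\section{Surgery on volume-preserving flows}\label{sec:surg}

\subsection{A plug which performs a round surgery}

A \emph{round surgery of index $k$} on a $d$-manifold removes an embedded $S^1\times S^{k-1}\times D^{d-k}$ and glues in $S^1\times D^k\times S^{d-k-1}$. It describes the change of the boundary when a round $k$-handle $S^1\times D^k\times D^{d-k}$ is attached to a $(d+1)$-manifold.

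To put the surgery in good position we use the compression theorem of Rourke and Sanderson, in the form which they call the normal deformation theorem. It is closely related to Gromov's theorem on directed embeddings \cite{EM}.

\begin{theorem*}[\cite{RS}]
Let $C\subset Y$ be a closed submanifold of codimension at least two, and let $X$ be a non-vanishing field on $Y$. Let $\mathbf n$ be a normal field along $C$ which is homotopic to $X|_C$ through non-vanishing sections of $TY|_C$. Then there is a diffeomorphism $h$ of $Y$, isotopic to the identity, such that $dh(\mathbf n)$ is a positive multiple of $X$ along $h(C)$.
\end{theorem*}

\begin{prop}\label{surgery}
Let $Y'$ be obtained from a closed $d$-manifold $Y$ by a round surgery of index $k$, with $1\leq k\leq d-2$. If $Y$ carries an admissible aperiodic field, then so does $Y'$.
\end{prop}

\begin{proof}
Let $X$ be the field on $Y$, and put $l=d-k-1\geq1$.

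\textbf{Step 1: position of the surgery.}
Let $C=S^1\times S^{k-1}$ be the core of the surgery and let $\mathbf n$ be the last vector of its normal framing. Since $\dim C\leq d-2$ and $S^{d-1}$ is $(d-2)$-connected, $\mathbf n$ is homotopic to $X|_C$. By the compression theorem we may assume that $\mathbf n$ is a positive multiple of $X$. The framed tubular neighborhood of $C$ can then be chosen to be a flow box $\Sigma\times[-1,1]$ over a transversal $\Sigma=S^1\times S^{k-1}\times D^l$.

\textbf{Step 2: the plug.}
On $\R^k\times\R^l$ consider the linear field
$$V_0=-l\,x\cdot\partial_x+k\,y\cdot\partial_y .$$
It is divergence free and preserves $J=|x|^k|y|^l$. The function $Q=|y|^2-|x|^2$ is strictly increasing along its orbits, except at the origin. For small $\varepsilon>0$ the set
$$H=\{|Q|\leq1,\ J\leq\varepsilon\}$$
is a $k$-handle. Orbits enter through the bottom face $\{Q=-1\}\cong S^{k-1}\times D^l$, leave through the top face $\{Q=1\}\cong D^k\times S^{l-1}$, and are tangent to the side $\{J=\varepsilon\}$.

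Let $b$ be a function on $H$ supported near the origin, with $b(0)=1$. On $S^1\times H$ the field $V=V_0+b\,\partial_\theta$ is non-vanishing and volume-preserving. Take a second copy of $S^1\times H$ carrying $-V$, and glue the two copies along their top faces by the identity, with collars given by the flows. Call the result $P$.

An orbit which crosses the first copy retraces the same path backwards in the second copy. So it leaves $P$ at the point corresponding to its point of entry. Since $Q$ is monotone in each copy, the only recurrent orbits in $P$ are the two circles $S^1\times\{0\}$. Hence $P$ is a plug over $S^1\times S^{k-1}\times D^l$ with exactly two periodic orbits.

\textbf{Step 3: insertion.}
By Lemma \ref{flux}, if $\varepsilon$ is small, we can identify the entry face of $P$ with a neighborhood of $C$ in $\Sigma$, matching the fluxes and without changing the homotopy class of the framing. Insert $P$ there.

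The double of $D^k\times D^l$ along $D^k\times S^{l-1}$ is $D^k\times S^l$. Its boundary $S^{k-1}\times S^l$ is identified with $S^{k-1}\times\partial(D^l\times[-1,1])$ in the standard way. Thus the insertion of $P$ is the given round surgery, and the new manifold is $Y'$. By Lemma \ref{insert} the new field is admissible and has exactly two periodic orbits. Proposition \ref{kill} removes them.
\end{proof}

\subsection{Round handles of restricted index}

Asimov's decomposition theorem \cite{As1} allows round handles of every index, while Proposition \ref{surgery} does not. We get the version that we need from his basic lemma. Two handles are \emph{independent} if they are attached to the same level along disjoint regions.

\begin{lemma*}[\cite{As1}]
Suppose that an $i$-handle and an $(i+1)$-handle of dimension $d+1$ are independent, with $1\leq i\leq d-2$. Suppose also that, after attaching the first one, its belt sphere lies in the same component of the level as the attaching sphere of the second one. Then attaching the two handles is equivalent to attaching one round $i$-handle.
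\end{lemma*}

Indeed, a finger move makes the attaching sphere cross the belt sphere in two points of opposite signs, and the two handles are then the two cells of a round handle.

\begin{lemma}\label{round}
Let $W$ be a compact connected cobordism of dimension $d+1\geq5$ from $Y\neq\emptyset$ to a connected manifold $M$. Assume that $\chi(W)=\chi(Y)$ and that $\pi_1(M)\to\pi_1(W)$ is onto. Then $M$ is obtained from $Y$ by round surgeries with indices between $1$ and $d-2$.
\end{lemma}

\begin{proof}
The pair $(W,M)$ is $1$-connected and $\dim W\geq5$. So $W$ has a handle decomposition relative to $M$ without handles of index $0$ or $1$ \cite{Wa2}. Turn it upside down and cancel the $0$-handles. We get a decomposition relative to $Y$ with indices in $[1,d-1]$, which has as many even handles as odd ones.

Let $h$ be one of the handles, of index $i$. In the level just above $h$ choose a small disc, close to the belt sphere of $h$ but disjoint from it. We can choose it so that its upward gradient trajectories reach $M$ without meeting another handle, and so that the cylinders obtained in this way for different handles are disjoint. In the cylinder create a cancelling pair of handles $(b,b')$, with indices
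$$(i+1,i+2)\ \text{ if } i\leq d-3,\qquad (i-1,i)\ \text{ if } i\in\{d-2,d-1\}.$$
The handles $h$ and $b$ are independent. They satisfy the connectedness hypothesis because the disc is close to $h$. So they combine into a round handle with index in $[1,d-2]$. The handle $b'$ has the same parity as $h$, and it can be raised to the top of the cylinder.

After doing this for all the handles, $W$ consists of round handles followed by mutually independent ordinary handles. Repeat the operation on those of index at most $d-3$, until only the indices $d-2$ and $d-1$ remain. The two indices occur equally often, and the handles are still independent. The levels between them are connected, being obtained from $M$ by surgeries on spheres of dimension one or two. So the remaining handles pair off into round handles of index $d-2$.
\end{proof}

\section{Aperiodic flows in every bordism class}\label{sec:bord}

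In this section $M$ is a closed connected $d$-manifold with $\chi(M)=0$. Bordism means oriented bordism if $M$ is orientable, and unoriented bordism otherwise.

\subsection{Torus actions}

\begin{lemma}\label{tori}
The manifold $M$ is bordant to a non-empty closed manifold $Y_0$, each of whose components carries a torus action with finitely many fixed points and with some orbit of dimension at least two.
\end{lemma}

\begin{proof}
We check the property on the classical generators of the bordism rings, and add a copy of $\T^d$ to make $Y_0$ non-empty.

For $a$ odd and $b\geq2$, consider the Dold manifold
$$P(a,b)=(S^a\times\CP^b)/\big((x,z)\sim(-x,\bar z)\big).$$
The Hopf action on $S^a$ induces a circle action on it without fixed points. This commutes with the action of $SO(2)$ on the first two homogeneous coordinates of $\CP^b$. Hence the product of $P(a,b)$ with any closed manifold has a $\T^2$-action of the required kind, without fixed points.

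The unoriented bordism ring is generated by such Dold manifolds and by the spaces $\RP^{2j}$ \cite{Do}. The torus $\T^j$ acts effectively on $\RP^{2j}$ with one fixed point. As $d\geq4$, this settles the unoriented case.

Modulo torsion, the oriented bordism ring is generated by the complex projective spaces and the Milnor hypersurfaces $\{\sum_{i=0}^az_iw_i=0\}\subset\CP^a\times\CP^b$, $1\leq a\leq b$ (see \cite{St}). On the latter, the torus action $z_i\mapsto t_i^{-1}z_i$, $w_i\mapsto t_iw_i$ has finitely many fixed points and has orbits of dimension $b$. So any product of these generators of real dimension at least four, with either orientation, has the required action.

The torsion was described by Wall \cite{Wa1}. Let $Q(a,b)\to\R/\Z$ be the mapping torus of the involution of $P(a,b)$ induced by a reflection of $S^a$. Every torsion class is a sum of classes of fibers of maps
$$Q(a_1,b_1)\times\dots\times Q(a_r,b_r)\times Z\longrightarrow\R/\Z,\qquad r\geq1,$$
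given by the sum of the projections. Here $Z$ is a closed oriented manifold, each $a_i$ is odd, and each $b_i\geq 2$ is even. If $r=1$ the fiber is $P(a_1,b_1)\times Z$. If $r\geq2$, flow forwards along the suspension in the first factor and backwards in the second. The monodromies have order two, so this is a circle action on the fiber without fixed points. It commutes with the action of $SO(2)$ on $\CP^{b_1}$, and we obtain the required $\T^2$-action.
\end{proof}

On each component of $Y_0$, let $X_0$ generate a dense one-parameter subgroup of the torus. This is a Killing field for an invariant metric, so it preserves a volume and has zero entropy. Its periodic orbits are the one-dimensional orbits of the torus. They lie in finitely many closed invariant submanifolds of positive codimension, namely fixed sets of subtori.

The zeros of $X_0$ are the fixed points of the action, and can only occur if $d=2m$ is even. Near a zero there are coordinates $z\in\C^m$, in which we may take the metric to be Euclidean, such that
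$$X_0=\omega\cdot\partial_\theta:=\sum_j\omega_j\partial_{\theta_j},\qquad \theta_j=\arg z_j,\quad\omega_j\neq0 .$$

\subsection{Removing the zeros}

We shall join the zeros in pairs by tubes. The frequencies at the two ends will differ, and some may differ in sign. The next lemma interpolates between them without creating zeros or resonances.

\begin{lemma}\label{neck}
Let $m\geq2$. Suppose that $\omega^-,\omega^+\in\R^m$ have non-zero entries, and that the entries of $\bar\omega=\frac12(\omega^-+\omega^+)$ are rationally independent. Then $S^{2m-1}\times\R$ carries a non-vanishing $\T^m$-invariant field which preserves the product volume, equals $\omega^\pm\cdot\partial_\theta$ for $\pm s\geq1$, and has no periodic orbit in $\{|s|<1\}$. Its invariant measures have zero entropy.
\end{lemma}

\begin{proof}
On the round sphere, $q=|z_1|^2$ satisfies $\Delta q=4-4mq$ and $|\nabla q|^2=4q(1-q)$. Let $a(s)$ be an even function, positive on $(-1,1)$ and zero elsewhere, with $sa'(s)<0$ for $0<|s|<1$. Let $\sigma(s)$ be an odd function with $\sigma=1$ for $s\geq1$. Define
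$$X=a(s)(\Delta q)\,\partial_s-a'(s)\nabla q+\Big(\bar\omega+\tfrac12\sigma(s)(\omega^+-\omega^-)\Big)\cdot\partial_\theta .$$
This field is invariant and divergence free, and has the required form for $|s|\geq1$. It projects to the planar system
$$\dot s=a(s)(4-4mq),\qquad\dot q=-4a'(s)\,q(1-q).$$

Consider an orbit in $\{|s|<1\}$ which is periodic or stationary, and let $T>0$ be a period. On $\{q=0\}$ and $\{q=1\}$ the coordinate $s$ is strictly monotone, so $0<q<1$ along the orbit. Then $q$ is strictly monotone as long as $s\neq0$, so the orbit meets $\{s=0\}$, say at time zero. The planar system is reversed by $s\mapsto-s$. Therefore $s(-\tau)=-s(\tau)$, and $\sigma(s)$ has zero mean over a period.

Since $0<q<1$, both $z_1$ and some other coordinate $z_j$ are non-zero along the orbit. The field $\nabla q$ does not change the angles, so in time $T$ the angles $\theta_1,\theta_j$ advance by $T\bar\omega_1$ and $T\bar\omega_j$. These cannot both lie in $2\pi\Z$. Hence there are neither zeros nor periodic orbits in $\{|s|<1\}$.

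Finally, the ratios between $|z_2|,\dots,|z_m|$ are first integrals, and recurrent orbits of a planar flow are periodic or stationary. So every ergodic measure lives over a closed orbit or a fixed point of the quotient flow by $\T^m$. The flow there is a translation of a torus, and has zero entropy.
\end{proof}

\begin{prop}\label{model}
The manifold $M$ is bordant to a non-empty closed manifold $Y$ which carries an admissible aperiodic field.
\end{prop}

\begin{proof}
Take $(Y_0,X_0)$ as above. Every zero has index one, so the number of zeros is $\chi(Y_0)$. This is congruent to $\chi(M)=0$ modulo two, so we can group the zeros in pairs.

Let $\omega,\omega'$ be the frequencies at the two zeros of a pair. Conjugating one coordinate changes the orientation of a chart and the sign of one frequency. So in the oriented case we may assume that the two charts have opposite orientations. Choose $\omega''$ such that each of $\omega''$, $\omega+\omega''$ and $\omega'+\omega''$ has rationally independent entries. Remove a small round ball around each of the two zeros. Join the boundary spheres by two consecutive tubes from Lemma \ref{neck}, one going from $\omega$ to $\omega''$ and the other from $\omega''$ to $\omega'$. Near the ends of the tubes the field preserves every $\T^m$-invariant volume, so the volumes can be patched there.

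Doing this for every pair gives a manifold $Y$, bordant to $Y_0$, with an admissible field. Each periodic orbit either is an orbit of $X_0$, or is a coordinate circle in a region where the field is $\omega''\cdot\partial_\theta$. Near the removed balls, the fixed sets of subtori are coordinate subspaces, and they continue into the tubes as invariant submanifolds. So the field has few periodic orbits, and Proposition \ref{kill} applies.
\end{proof}

\subsection{An existence result}

\begin{theorem}\label{exist}
Every closed connected manifold $M$ of dimension $d\geq4$ with $\chi(M)=0$ carries an admissible aperiodic field.
\end{theorem}

\begin{proof}
Let $Y$ be given by Proposition \ref{model}, so that $\chi(Y)=0$. Let $W$ be a cobordism from $Y$ to $M$, oriented if $M$ is orientable. Taking connected sums of its components, we may assume that $W$ is connected.

Each generator of $\pi_1(W)$ can be multiplied by an element coming from $\pi_1(M)$ so as to preserve orientation: either $W$ is orientable, or $M$ contains an orientation-reversing loop. Represent these products by disjoint interior circles, which have trivial normal bundles, and perform surgery on them. Then $\pi_1(M)\to\pi_1(W)$ is onto.

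We now arrange that $\chi(W)=0$. If $d$ is even, then $\chi(W)=\frac12\chi(\partial W)=0$ already. Suppose that $d\geq5$ is odd. If $\chi(W)$ is odd, remove an open ball from $W$ and add the new boundary sphere to $Y$. This is allowed, because a generic linear flow on $S^d$ is admissible with finitely many periodic orbits, and Proposition \ref{kill} applies to it. Connected sums with $S^2\times S^{d-1}$ and $S^3\times S^{d-2}$ change $\chi(W)$ by $2$ and $-2$, so we can reach zero. None of these operations changes $\pi_1(W)$.

By Lemma \ref{round}, $M$ is obtained from $Y$ by round surgeries with indices in $[1,d-2]$. Apply Proposition \ref{surgery} to each of them in turn.
\end{proof}

\section{Homotopy classes}\label{sec:homot}

We recall how non-vanishing fields on a closed connected $d$-manifold are compared. They are sections of an $S^{d-1}$-bundle, so two of them have a primary difference in $H^{d-1}(M;\Z^{or})\cong H_1(M;\Z)$. If it vanishes, one field is homotopic to the other outside a ball. They then differ by a modification in that ball, given by an element of $\pi_d(S^{d-1})\cong\Z/2$. We realize both kinds of change with one plug, modelled on Hill's spherical vortex.

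\begin{prop}\label{hill}
Let $X$ be an admissible aperiodic field on $M$, and let $c$ be an embedded loop nowhere tangent to $X$. There is an admissible aperiodic field on $M$ whose primary difference with $X$ is $\pm[c]$. If $c$ is a round circle in a transversal disc, the new field is homotopic to the modification of $X$ by the generator of $\pi_d(S^{d-1})$.
\end{prop}

\begin{proof}
Put $n=d-2$. The loop $c$ is the core of a transversal
$$\Sigma=(\R\times D^n)/\big((\theta+1,y)\sim(\theta,Ay)\big),\qquad A\in O(n).$$
By Lemma \ref{flux} and a rescaling, we may assume that $D^n$ has radius $2$ and that the flux is a multiple of $d\theta\,dy$. We construct a field on $\Sigma\times[-2,2]$ which is independent of $\theta$ and invariant under $O(n)$. Let $t$ be the last coordinate and $r=|y|$.

\textbf{Step 1: the vortex.}
Let $U$ be non-decreasing, with $U(s)=s-1$ for $s\leq\frac32$ and $U(s)=1$ for $s\geq3$. Put $u=U(r^2+t^2)$ and
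$$V_0=\Big(u+\frac rn\,\partial_ru\Big)\partial_t-\frac1n(\partial_tu)\,y\cdot\partial_y .$$
This field on $D^n\times[-2,2]$ is divergence free and equals $\partial_t$ near the boundary. It is reversed by $t\mapsto-t$ and preserves $\psi=r^nu$.

The unit ball $B$ is invariant. Outside its interior, the $\partial_t$ component is positive except at the poles $(0,\pm1)$, which are non-degenerate zeros. Inside $B$, the axis $\{y=0\}$ is an orbit joining the poles. On the half disc $\{r>0,\ r^2+t^2<1\}$ the function $\psi=r^n(r^2+t^2-1)$ has just one critical point. It is a non-degenerate minimum, at $t=0$, $r=r_0:=\sqrt{n/(n+2)}$, and it gives a sphere $S$ of zeros of $V_0$. All the other orbits in the interior of $B$ are closed and symmetric, and they cross the disc $\Delta=\{t=0,\ r\leq r_0\}$.

\textbf{Step 2: the rotation.}
In a Morse chart for $\psi$ at its minimum, the planar field induced by $V_0$ is a positive function times the rotation field. Choose an $O(n)$-invariant function $\beta\geq0$, compactly supported in the interior of $B$ and positive on $\Delta$, which equals that positive function near $S$. Let $I$ be the function on the interior of $B$ obtained by integrating $\beta$ in time over one period of a closed orbit, or over the whole axis, and equal to $2\pi$ on $S$.

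The function $I$ is positive, and it is constant near $S$. It is smooth along the axis as well: an orbit close to the axis meets the support of $\beta$ only along one segment of bounded duration in each period. So $I$ is smooth. Let $w_0$ be an $O(n)$-invariant function, odd in $t$, which vanishes near the boundary and equals $t$ on $B$. Fix an irrational number $\kappa>0$ and define
$$V=V_0+w\,\partial_\theta,\qquad w=w_0+\kappa\beta/I .$$

This field preserves the volume. It has no zeros, because $w=\pm1$ at the poles and $w>0$ on $S$. The orbits which cross the box avoid $B$, and there $w=w_0$ is odd, so the ends match. Over a closed orbit of $V_0$ the integral of $w_0$ vanishes, and $\theta$ advances by exactly $\kappa$. Hence the periodic orbits of $V$ are the two circles over the poles and those over $S$, which fill a submanifold of codimension two. Every recurrent orbit lies on an invariant circle or closed invariant surface, so the entropy condition holds.

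Insert this plug and apply Proposition \ref{kill}, which does not change the homotopy class. We obtain an admissible aperiodic field on $M$.

\textbf{Step 3: the homotopy class.}
On a normal disc $\{\theta\}\times D^n\times[-2,2]$ of $c$, the direction of $V$ defines a map to $S^{d-1}$ which is constant on the boundary. The only preimage of $-\partial_\theta$ is the pole $t=-1$, and it is regular. So this map has degree $\pm1$, and the primary difference is $\pm[c]$.

Suppose now that $c$ is a round circle in a flow box $\R^2\times\R^{d-3}\times\R$. The direction of $V$ defines an element of $\pi_d(S^{d-1})$, represented by a map which commutes with the rotations of $\R^2$. After an equivariant perturbation, $-\partial_t$ is a regular value. By the degree computation, its preimage is an odd number of round circles. The rotations make one full turn in a plane of the tangent space of $S^{d-1}$ at $-\partial_t$. So the Pontryagin framing of each circle differs by one full turn from the rotation-invariant framing, which bounds. Each circle therefore represents the generator of $\pi_d(S^{d-1})\cong\Z/2$, and so does their union.
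\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X_1$ be a non-vanishing field on $M$. Then $\chi(M)=0$, and Theorem \ref{exist} gives an admissible aperiodic field $X$. By general position, the primary difference between $X$ and $X_1$ is represented by an embedded loop $c$ nowhere tangent to $X$. Apply Proposition \ref{hill} to $c$. Reversing the coordinate $\theta$ in the plug changes the sign in that proposition, so we can make the primary difference vanish. If the resulting field is not yet homotopic to $X_1$, apply Proposition \ref{hill} again to a small round circle. Finally, multiply by a positive function so that the preserved volume is $\mu$.
\end{proof}

\begin{Remark}
The assumption $d\geq4$ is essential to the method. In dimension three the invariant tori of the plug \eqref{wilson} must be replaced by circles, which are periodic orbits.
\end{Remark}

\section{High dimensional Beltrami fields}\label{sec:bel}

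In \cite{Ca} the vector field and the one-form dual to it are constructed together, and plugs can only be inserted where both have a normal form. The next lemma shows that the one-form can be found afterwards, whatever the field is.

\begin{lemma}\label{form}
For every non-vanishing vector field $X$ on a closed manifold there is a one-form $\alpha$ such that $\alpha(X)>0$ and $d\alpha\wedge d\alpha=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{discs} there are finitely many disjoint closed transversal discs whose union meets every orbit. Choose a function $u$ which, near each disc, is the time coordinate of a flow box. Put $\varphi=(Xu)^2$. The open set $\{\varphi>0\}$ meets every orbit. It therefore meets every forward orbit, since limit sets are invariant. By compactness there is $T>0$ such that
$$\bar\varphi=\frac1T\int_0^T\varphi\circ\phi^\tau\,d\tau$$
is positive everywhere. Integration by parts shows that the function
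$$v=\frac1T\int_0^T(T-\tau)\,\varphi\circ\phi^\tau\,d\tau$$
satisfies $Xv=\bar\varphi-\varphi$. Set $\alpha=(Xu)\,du+dv$. Then $\alpha(X)=\bar\varphi>0$, and $d\alpha=d(Xu)\wedge du$ has square zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allbel}]
Take $\alpha$ from Lemma \ref{form}. As in \cite{Ca}, define a metric $g$ by declaring $X$ orthogonal to $\ker\alpha$ and $g(X,X)=\alpha(X)$. Choose the metric on $\ker\alpha$ so that the Riemannian volume is $\mu$. Then $g(X,\cdot)=\alpha$. Since $n\geq2$, we have $(d\alpha)^n=0$, so the curl of $X$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{belaper}]
Fix a volume form $\mu$. Theorem \ref{main}, applied to each component, gives a field in the chosen homotopy class which preserves $\mu$ and has no periodic orbits. Theorem \ref{allbel} gives the metric.
\end{proof}

\end{document}
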